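\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{EXISTENCE OF HIDDEN CHAOTIC ATTRACTORS:\\ THE RABINOVICH-FABRIKANT SYSTEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chaotic attractor is hidden if its attraction basin stays away from all equilibria. For the Rabinovich-Fabrikant system, both the chaos and this separation have so far been supported only by simulations. In this paper they are proved, without computer assistance. For a set of small parameter values of positive outer measure, the system has two stable equilibria, three unstable equilibria and a H\'enon-like strange attractor. Every trajectory starting near an unstable equilibrium either tends to that equilibrium or is unbounded, so the attractor is hidden. For the origin, the separation is proved in the whole dissipative range $0<a<b$, which contains the values studied numerically. In that range the attraction basins are also shown to have infinite volume.
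\end{abstract}

\section{Introduction}

The usual way to locate an oscillating attractor is to follow a trajectory from the vicinity of an unstable equilibrium. Attractors which can be reached in this way are called \emph{self-excited}. An attractor whose basin misses some neighborhood of every equilibrium is called \emph{hidden} \cite{LKV,LK}.

When a system has unstable equilibria, it is difficult to establish that it has a hidden chaotic attractor. A finite computation does not by itself distinguish an attractor from a long chaotic transient. Also, a finite set of initial conditions does not exhaust a neighborhood of an equilibrium.

The Rabinovich-Fabrikant (RF) system \cite{RF} is a well-known example. Its chaotic attractors were explored numerically in \cite{DC}, and some of them were classified as hidden in \cite{DFKC,DKC}. Danca, Bourke and Kuznetsov \cite{DBK} scanned three-dimensional neighborhoods of the three unstable equilibria for $a=0.1$, $b=0.2876$. They found that these neighborhoods do not meet the basin of a chaotic attractor $H$, and observed that this basin seems unbounded. On the analytical side, the invariant manifolds of the origin were identified in \cite{DFKC}. To the best of our knowledge, there is no proof that the RF system has a chaotic attractor, hidden or not, or a homoclinic orbit.

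For general flows, a homoclinic loop of a saddle-focus is a classical source of chaos \cite{Sh}. Stable cycles and homoclinic tangencies near such loops were studied by Ovsyannikov and Shilnikov \cite{OS}, and strange attractors by Pumari\~no and Rodr\'iguez \cite{PR} and Homburg \cite{Ho}. The passage from tangencies to strange attractors is due to Mora and Viana \cite{MV}. Caby \cite{Ca} recently applied it to the R\"ossler system, with a computer-assisted verification of the tangency. These results do not address whether the attractors are hidden.

In this paper we prove that the RF system has hidden chaotic attractors, with the same configuration of stable and unstable equilibria as in \cite{DBK}. We first find an explicit region from which all trajectories escape to infinity. We then construct a curve of saddle-focus loops by shooting, in the spirit of Wa\.zewski's principle \cite{Ha} and of Leonov's fishing principle (see \cite{LKM}). Finally, we split the loop toward the escape region. The strange attractors survive the splitting, while the separatrices of the saddle-foci now go to infinity.

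\section{Rabinovich-Fabrikant system}

Writing $(x,y,z)$ for the variables $(x_1,x_2,x_3)$ of \cite{DBK}, the system is
\begin{equation}\label{rf}
\begin{aligned}
\dot x&=y(z-1+x^2)+ax,\\
\dot y&=x(3z+1-x^2)+ay,\\
\dot z&=-2z(b+xy).
\end{aligned}
\end{equation}
We assume $0<a<b$, so that the divergence $2(a-b)$ is negative, and put $\beta=b/a$ and $r^2=x^2+y^2$. The map $(x,y,z)\mapsto(-x,-y,z)$ is a symmetry.

The origin $X_0^*$ has eigenvalues $a\pm i$ and $-2b$. Its stable manifold is the $z$-axis. Its unstable manifold is the plane $z=0$, on which $\dot r=ar$ \cite{DFKC}. The other equilibria satisfy
\[
xy=-b,\qquad z=1-\Big(1-\frac1\beta\Big)x^2,\qquad x^2=\frac{b\,\big(2\pm\sqrt{4+3a^2-4ab}\,\big)}{4b-3a},
\]
with the plus sign for $X_{1,2}^*$ and the minus sign for $X_{3,4}^*$. Their characteristic polynomial is $\lambda^3+2(b-a)\lambda^2+c_1\lambda+c_0$, where
\[
c_1=2z(y^2+3x^2)+2x^4/\beta-2ab,\qquad c_0=4z\big[(4b-3a)x^2-ay^2\big].
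\]

Let $1.9\le\beta\le2$ and $a\to0$. At $X_{1,2}^*$ we have $c_1\to56\beta/(4\beta-3)^2$ and $c_0/a\to16\beta/(4\beta-3)$. The Routh-Hurwitz condition becomes $\beta>4/3$, so $X_{1,2}^*$ are stable. At $X_3^*$ we have
\[
x=-b/y,\quad y=2\sqrt\beta+O(a^2),\quad z=1+O(a^2),\quad c_1=8\beta+O(a^2),\quad c_0=-16\beta a+O(a^3).
\]
Hence $X_{3,4}^*$ are saddle-foci with eigenvalues
\[
\lambda=2a+O(a^3),\qquad \lambda(-\rho\pm i\omega),\qquad \rho=\beta/2+O(a^2),\quad \omega>0 .
\]
The saddle index $\rho$ is analytic in $(a,\beta)$ up to $a=0$. Therefore, for small $a$, we may use $(a,\rho)$ as parameters, and $\rho\in(0.96,0.99)$ gives $\beta\in[1.9,2]$.

Our analysis uses the functions
\[
W=r^2+4z,\qquad K=z(2x^2+z-2),\qquad D=K+1=2x^2z+(1-z)^2 .
\]
For $a=b=0$ they are first integrals, for which no novelty is claimed. In general, differentiation gives
\begin{align}
\dot W&=2ar^2-8bz=2aW-8(a+b)z=2(a+b)r^2-2bW,\label{W}\\
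\dot K&=4bz(1-z)-4(b-a)x^2z\label{K1}\\
&=-2(b-a)K+2z\big(2a-(a+b)z\big)\label{K2}\\
&=-2bK+4ax^2z-2bz^2.\label{K3}
\end{align}
In the half-space $z\ge0$ we have $|\dot W|\le2bW$, so solutions there exist for all times.

Two further functions are needed. For $y,z>0$ let $L=K+4bx\sqrt z/y$ and $h(z)=(1-z)^2/(1+\sqrt z)$. Then
\begin{equation}\label{L}
\dot L=-4(b-a)x^2z-4b\sqrt z\,\Big[h(z)+\frac{x^2(3z+1-x^2)}{y^2}+\frac{bx}{y}\Big].
\end{equation}
For $z\ge0$ let $s=\sqrt D-(1-z)\ge0$ and $E=W-4+4\sqrt D=r^2+4s$. Where $D>0$, equations \eqref{W} and \eqref{K1} give
\begin{equation}\label{E}
\dot E=2ar^2-\frac{8}{\sqrt D}\big[bzs+(b-a)x^2z\big]\le2aE .
\end{equation}
The function $E$ is locally Lipschitz along trajectories, and $\dot E=\dot W\le 2aE$ at almost every time with $D=0$. So $E(t)\le E(0)e^{2at}$ for $t\ge0$.

\section{Analysis of the attraction basins}

The basin of a compact invariant set consists of the points whose trajectories tend to that set. A trajectory \emph{escapes} if $W\to+\infty$ along it. Following \cite{MV}, a \emph{strange attractor} of a map is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent. A strange attractor of the flow is the suspension of a strange attractor of a Poincar\'e map.

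\begin{theorem}\label{t1}
Let $0<a<b$. There is an open set containing the $z$-axis and the half-space $z\le0$ in which every point off the $z$-axis has an unbounded forward trajectory. Consequently, the basin of a compact invariant set which does not contain $X_0^*$ misses this open set. If such a basin has positive volume, then its volume is infinite.
\end{theorem}

\begin{theorem}\label{t2}
For every $a_0>0$ there is a set of pairs $(a,b)$, with $0<a<a_0$ and $1.9a\le b\le2a$, which has positive outer Lebesgue measure in the plane and on which the following hold.
\begin{enumerate}
\item[(i)] $X_{1,2}^*$ are asymptotically stable, and $X_0^*$, $X_{3,4}^*$ are saddle-foci.
\item[(ii)] Each of $X_0^*,X_3^*,X_4^*$ has a neighborhood in which every point either lies on the stable manifold of that equilibrium or has an unbounded forward trajectory.
\item[(iii)] The system has a H\'enon-like strange attractor which contains no equilibrium.
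\end{enumerate}
This attractor is hidden, and its basin has infinite volume.
\end{theorem}

\subsection{The equilibrium $X_0^*$}

\begin{proof}[Proof of Theorem \ref{t1}]
Put
\[
K_*=\frac{a^2}{b^2-a^2},\qquad z_*=1+\sqrt{1+K_*},\qquad W_*=4(1+\beta)z_* .
\]
Maximizing the last term of \eqref{K2} over $z$ gives $\dot K\le-2(b-a)(K-K_*)$. If $z\ge0$ and $K<K_*$, then $(1-z)^2\le D<1+K_*$. So $z<z_*$, and $\dot W\ge2a(W-W_*)$ by \eqref{W}. Therefore
\[
\mathcal G=\{z\ge0,\ K<K_*,\ W>W_*\}
\]
is forward invariant, and all its trajectories escape. The points which eventually enter $\mathcal G$ form a relatively open subset of $\{z\ge0\}$.

On the plane $z=0$ we have $K=0$ and $\dot r=ar$. So this subset contains the plane, except for $X_0^*$, and it is a relative neighborhood of every circle $\{r=r_0,\ z=0\}$. By the Grobman-Hartman theorem, a trajectory which starts close enough to $X_0^*$, off the axis and with $z\ge0$, passes through this neighborhood of a fixed small circle. Hence it escapes.

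For $z\le0$, equation \eqref{W} gives $\dot W>0$ except at $X_0^*$. A bounded forward trajectory in this half-space therefore tends to $X_0^*$, and so lies on the axis.

This proves the first assertion in a neighborhood of the half-space $z\le0$. The backward images of this neighborhood under the flow cover the axis.

Finally, the basin lies in $z>0$, where the flow is complete. The time-one map takes the basin onto itself and multiplies volumes by $e^{2(a-b)}<1$. So its volume is zero or infinite.
\end{proof}

\begin{remark}
For $a=0.1$, $b=0.2876$, the region $\mathcal G$ contains $\{z\ge0,\ K\le0.13,\ W\ge33\}$. Theorem \ref{t1} proves that any attractor $H$ at these values is hidden with respect to $X_0^*$ and has an unbounded basin. It also corrects a detail in \cite{DBK}, where the points with $z\ne0$ in a cylinder of radius about $0.08$ around the axis are reported to tend to $X_{1,2}^*$. In a sufficiently thin neighborhood of the axis, none of them does. We do not estimate the width of this neighborhood.
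\end{remark}

\subsection{The separatrices of $X_{3,4}^*$}

From now on $\beta\in[1.9,2]$ and $a$ is small. Then $W_*<27$. The positive constants $c,C$ may change from line to line. They, and all $O$ and $o$ terms, are uniform in $\beta$ as $a\to0$. By symmetry it is enough to consider $X_3^*$.

\begin{lemma}\label{l1}
There is a neighborhood $U$ of $(0,2\sqrt\beta,1)$, of size independent of $a$, such that every trajectory which eventually stays in $U$ tends to $X_3^*$. One unstable separatrix $\Gamma^+$ of $X_3^*$ enters $\mathcal G$. The other one, $\Gamma^-$, reaches $y=a^{1/3}$, and up to that moment it satisfies $W<27$ and $D=O(a^{4/3})$.
\end{lemma}

\begin{proof}
Use the coordinates $(x,v,w)$, where $v=z-1$ and $w=W-4(1+\beta)$, and let $\Psi=w^2/100-L$. The expansions of $X_3^*$ give $d\Psi(X_3^*)=O(a^2)$. Subtract this linear part from $\Psi$ to obtain $\Psi_a$, which has a critical point at $X_3^*$.

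The function $\dot\Psi_a/a$ vanishes at $X_3^*$ together with its differential. By \eqref{W} and \eqref{L}, as $a\to0$ it converges in $C^2$ to a function whose quadratic part at the origin is
\[
4\beta x^2+2\beta v^2-\tfrac4{25}(1+\beta)vw+\tfrac1{25}w^2 .
\]
This form is positive definite. Hence $\dot\Psi_a>0$ on $U\setminus\{X_3^*\}$ for a fixed small ball $U$. This gives the first assertion, and shows that both separatrices leave $U$.

On the plane $w=w(X_3^*)$ the Hessian of $\Psi_a$ is negative definite in $U$. On the separatrices, $\Psi_a>\Psi_a(X_3^*)$. So the unstable direction is transversal to this plane, and inside $U$ the two separatrices stay on opposite sides of it.

Suppose that $D\le1/4$ and $y\ge a^{1/3}$. Then $3z+1-x^2\ge1$, and completing the square in $x/y$ in \eqref{L} gives $\dot L\le-caD+Ca^3$. Moreover,
\[
|L+1-D|\le x^2z+4b^2/y^2\le D/2+16a^{4/3}.
\]
Since $L+1=O(a^2)$ at $X_3^*$, it follows that $D=O(a^{4/3})$ on both separatrices for as long as $y\ge a^{1/3}$. Therefore they leave $U$ with $w\ge c$ and $w\le-c$ respectively, and along them
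\[
\dot w=a\big(2w+O(a^{2/3})\big),\qquad y^2=W-4+O(a^{2/3}).
\]
The first separatrix enters $\mathcal G$. On the second, $W$ decreases until $y=a^{1/3}$.
\end{proof}

Next, $\Gamma^-$ descends along the $z$-axis and spirals out close to the plane $z=0$. Let $\theta$ be the polar angle of $(x,y)$, continued along $\Gamma^-$ from its value in $(0,\pi)$ at $X_3^*$. It satisfies
\[
\dot\theta=1-x^2+z(3\cos^2\theta-\sin^2\theta).
\]
We shall repeatedly use the following consequence of \eqref{K2}:
\begin{equation}\label{mono}
\dot K+2(b-a)K\ge az\qquad\text{for }0\le z\le1/2 .
\end{equation}
In this layer, an inequality $K\ge-\kappa$ with $\kappa\ge0$ is preserved in forward time.

\begin{lemma}\label{l2}
After descending below $W=1/2$, the separatrix $\Gamma^-$ returns to $W=1/2$ at a time $T_1$, with
\begin{equation}\label{KT}
\exp(-Ca^{-2/3})\le-K(T_1)\le Ca^{2\beta/3}=o(a).
\end{equation}
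Then $W$ increases and reaches $5/4$ at a time $T_2$, with $z(T_2)\le1/14+o(1)$. The point $\Gamma^-(T_2)$ and the angle $\theta(T_2)$ depend continuously on the parameters, and $\theta(T_2)\to+\infty$ as $a\to0$.
\end{lemma}

\begin{proof}
Set $t=0$ when $y$ first equals $a^{1/3}$. By Lemma \ref{l1}, $W(0)=4+O(a^{2/3})$ and $E(0)=O(a^{2/3})$. Hence
\begin{equation}\label{r}
r^2\le E\le Ca^{2/3}e^{2at}\qquad(t\ge0).
\end{equation}
On time intervals of length $O(1/a)$, equation \eqref{W} becomes $\dot W=-2bW+O(a^{5/3})$. So $W$ decreases to a small fixed value $W_0\le1/8$, chosen below, at a time $t_0=O(1/a)$.

We first bound $E(t_0)$ from below. The level $W=4-a^{2/3}$ is passed after a time $O(a^{-1/3})$. Until then $|\dot r/r|\le a+2z\le3$, so $E\ge r^2\ge\exp(-Ca^{-1/3})$. Afterwards $\sqrt D\ge1-z\ge a^{2/3}/4$, and \eqref{E} gives $\dot E\ge-Ca^{1/3}E$. Thus $E(t_0)\ge\exp(-Ca^{-2/3})$.

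Now let $t\ge t_0$ and $W\le1/2$. Here $K<0$ and $z\le|K|\le2z$, so \eqref{K3} gives
\begin{equation}\label{Kdecay}
-Ca|K|\le\frac{d|K|}{dt}\le-2b|K|(1-|K|).
\end{equation}
In particular, $z\le|K|\le W_0/2$ and $|K|\le Ce^{-2bt}$. Also $\sqrt D\ge7/8$ and $s=2x^2z/(\sqrt D+1-z)\le r^2/7$. Hence $E\le2r^2$, and \eqref{E} gives $\dot E\ge(2-Cz)ar^2$ with an absolute constant $C$. Choose $W_0$ so that $Cz\le1$. Then $\dot E\ge aE/2$.

Since $E\le W$ when $K<0$, the level $W=1/2$ is reached at a time $T_1\le Ca^{-5/3}$. Together with \eqref{Kdecay} and $|K(t_0)|\ge c$, this gives the lower bound in \eqref{KT}. As $r^2(T_1)\ge1/4$, inequality \eqref{r} gives $e^{2aT_1}\ge ca^{-2/3}$. The upper bound in \eqref{KT} follows from $|K|\le Ce^{-2bt}$.

After $T_1$, and while $W\le5/4$, inequality \eqref{mono} gives $K\ge-o(a)$. Since $x^2\le W-4z$, we also have $K\le z(2W-2-7z)$. Therefore
\[
z\le\tfrac27\max(W-1,0)+o(1),\qquad \dot W\ge a(2W-24z)\ge a/2 .
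\]
So $T_2$ exists. It is the second intersection of $\Gamma^-$ with $\{W=5/4\}$. Both intersections are transversal, which gives the continuity.

Before $t_0$, either $y>0$ or $r$ is small, so $\theta$ cannot cross a multiple of $\pi$ downward. On $[t_0,T_1]$ we have $\dot\theta\ge1-W\ge1/2$, and this interval has length at least $c/a$. On $[T_1,T_2]$ we have $\dot\theta=1-z>0$ whenever $x=0$, so $\theta$ loses at most $\pi$. Hence $\theta(T_2)\to+\infty$.
\end{proof}

The fast variation of $\theta(T_2)$ lets us select separatrices which remain near the plane for a long time and leave it at a prescribed value of $W$. This is a canard-type delay. To follow these separatrices we need the estimate
\begin{equation}\label{Lest}
\dot L\le-a\sqrt z\,(cD-Ca)\qquad\text{for } |x|\le1.1,\ \ 0<z\le3,\ \ y\ge0.1,\ \ W\ge2 .
\end{equation}
To check it, note that the middle term in the bracket of \eqref{L} can be negative only if $z<0.07$. In that case $y^2\ge0.51$, the term is at least $-0.2541/0.51>-1/2$, and $h(z)>2/3$. So the bracket is always at least $h(z)/4-Ca$, and \eqref{Lest} follows.

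\begin{lemma}\label{l3}
There is $\eta\in(0,1/4)$ with the following property. For each $\rho\in(0.96,0.99)$ there are compact intervals of arbitrarily small values of $a$, on each of which a point $Y(a)\in\Gamma^-$ can be chosen continuously so that
\[
L=-\eta,\qquad |x|\le1.1,\qquad y\ge0.1,\qquad 8.05\le W\le29\qquad\text{at }Y(a).
\]
At one end of the interval $W\le8.15$, and at the other $W>27$.
\end{lemma}

\begin{proof}
\emph{Step 1: reaching $x=0$.} By Lemma \ref{l2}, there is an interval of arbitrarily small $a$ on which $\theta(T_2)\in[2\pi n,\,2\pi n+\pi/2]$ for some integer $n$, with the two extreme values taken at its ends. Call $a$ in this interval \emph{good} if there is $T_3\ge T_2$ such that $x,y>0$ on $[T_2,T_3)$ and
\[
x(T_3)=0,\qquad y(T_3)>0,\qquad W(T_3)\le28 .
\]
For good $a$, the coordinate $z$ decreases on $[T_2,T_3]$. So $\dot W\ge a/2$ there, and $T_3-T_2\le C/a$.

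Since $K(T_3)=z(z-2)<0$, inequality \eqref{mono} shows that $K<0$ on all of $[T_1,T_3]$, and hence $\dot K\ge az$ there. By \eqref{KT},
\[
\int_{T_1}^{T_3}z\,dt=o(1),\qquad z(T_3)=o(a).
\]
As $|\dot z|\le C$, we get $z=o(1)$ on $[T_1,T_3]$. Moreover $K<0$ implies $x^2<1$, so $y\ge0.4$ on $[T_2,T_3]$. At $T_3$ the crossing is transversal, because $\dot x=y(z-1)<0$.

It follows that the good set is closed, that $T_3$ is continuous on it, and that it is relatively open where $W(T_3)<28$. The end with $\theta(T_2)=2\pi n+\pi/2$ is good, with $W(T_3)=5/4$. The other end is not good. So the component of the good set containing the first end terminates at a parameter with $W(T_3)=28$. We restrict $a$ to a subinterval on which $W(T_3)\in[2,28]$, with these extreme values at its ends.

\emph{Step 2: leaving the plane.} Consider $t\ge T_3$, as long as $z\le0.01$. Then $W$ increases. While $|x|\le1.1$ we have $y\ge0.86$, so
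\[
\dot x\le-0.15\ \text{ for }-0.9\le x\le0,\qquad \dot x>0\ \text{ for }x=-1.1 .
\]
Within six time units, during which $z$ remains $o(1)$, the coordinate $x$ enters $[-1.1,-0.9]$, and it stays there. From then on $\dot z/z\ge3/2$. So $z$ reaches $0.01$ transversally, at a time $T_4$ which depends continuously on $a$.

At the end where $W(T_3)=28$ we have $W(T_4)>28$. At the other end, $W$ goes from $1/2$ to $2$ on $[T_1,T_3]$, with $\dot W=(2+o(1))aW$ and $\dot z/z\ge-2b-W$. With \eqref{KT}, this yields
\[
\log\frac1{z(T_3)}\le\frac{3/4+o(1)}a,\qquad T_4-T_3\le\frac{1/2+o(1)}a,\qquad W(T_4)\le2e^{1+o(1)}<6 .
\]
We restrict $a$ again, so that $W(T_4)\in[8.1,28]$, with these extreme values at the ends.

By \eqref{Lest}, $L$ decreases on $[T_3,T_4]$, starting from $L(T_3)=K(T_3)<0$. During the last unit of time $z\ge c$, so $L(T_4)\le-ca$. By \eqref{mono}, $K(T_4)\ge-o(a)$, so $L(T_4)\ge-Ca$.

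\emph{Step 3: reaching $L=-\eta$.} Continue for as long as
\[
L\ge-\eta,\qquad |x|\le1.1,\qquad y\ge0.1,\qquad z\le3,\qquad 8.05\le W\le29 .
\]
Here $|L-K|\le Ca\sqrt z$ and $D\ge1/2$. So $L$ keeps decreasing, and $L\le-ca$.

The value $|x|=1.1$ is impossible, since it would give $L\ge0.42z-Ca\sqrt z\ge-Ca^2$. The bound $K\le Ca$ gives $4z+x^2\le8+Ca$, so $z<3$ and $y>0.2$. Finally, $|L|\le2z+Ca\sqrt z\le3z+Ca^2$ gives $z\ge|L|/4$. Then \eqref{Lest} implies
\[
\frac{d|L|}{dt}\ge ca\sqrt{|L|},
\]
with $c$ independent of $\eta$. So this stage lasts at most $C\sqrt\eta/a$, and $W$ changes by at most $C\sqrt\eta$. Fix $\eta$ so that this change is less than $0.05$. Then the stage ends with a transversal crossing of $L=-\eta$, and we take the crossing point as $Y(a)$.
\end{proof}

We now build a region around $X_3^*$ with two exits. On the open set $\mathcal O=\{y>0,\ z>0,\ W>8,\ K<0\}$ put $\ell=\sqrt{-K}\in(0,1]$ and $V=W-3\ell$. Since $K<0$ and $z>0$ imply $|x|<1$ and $4z+x^2<8$, the set
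\[
\mathcal O_c=\{X\in\mathcal O:\ 8.02\le W\le30,\ K\le-\eta/2\}
\]
is compact, and \eqref{Lest} holds on it.

\begin{lemma}\label{l4}
There is a smooth function $u$ on $\mathcal O$, depending smoothly on $\beta$, such that for small $a$ the set
\[
N=\{X\in\mathcal O_c:\ L\le-\eta,\ \ V+au\ge8.2,\ \ W\le27\}
\]
has the following properties. Trajectories can leave $N$ only through the disjoint faces $N_-=\{V+au=8.2\}$ and $N_+=\{W=27\}$, and they cross these faces transversally outward. The face $N_+$ lies in $\mathcal G$. Every trajectory which stays in $N$ tends to $X_3^*$, which is an interior point of $N$.
\end{lemma}

\begin{proof}
Write $\dot V=ag$, where $g$ depends on $\beta$ but not on $a$. Let $\varphi_t$ be the flow of \eqref{rf} with $a=b=0$. Its orbits in $\mathcal O$ are the level curves of $(W,\ell)$. They are closed, and reduce to centers when $\ell=1$. Their periods are bounded on $\mathcal O_c$. Denote time averages over these orbits by $\langle\cdot\rangle$. We claim that $\langle g\rangle<0$ when $V=8.2$.

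Introduce a new time by $d\hat t=y\,dt$. Denote derivatives with respect to $\hat t$ by primes and averages by $[\,\cdot\,]$. On an orbit, $q=1-x^2=(z+\ell^2/z)/2$ lies in $[\ell,1]$, and
\[
x'=z-q,\qquad (x')^2=q^2-\ell^2,\qquad x''=-2xq .
\]
Averaging $x'$ and $(xx')'$ gives $[z]=[q]$ and $3[q^2]=2[q]+\ell^2$. Averaging $(q-\ell)(1-q)\ge0$ then gives $(1+3\ell)[q]\ge\ell(3+\ell)$.

On the orbit, $y^2=W-1-\frac72z+\ell^2/(2z)$ is a decreasing function of $z$. Chebyshev's integral inequality therefore yields
\begin{equation}\label{zav}
\langle z\rangle=\frac{[z/y]}{[1/y]}\ge[z]\ge\frac{\ell(3+\ell)}{1+3\ell}.
\end{equation}

Put $A=\langle x^2z\rangle$ and $B=\langle z(z-1)\rangle$. The definition of $K$ gives $2A+B=\langle z\rangle-\ell^2$. Along $\varphi_t$,
\[
\frac d{dt}\frac{xz}y=z(z-1)-x^2z-\frac{x^2z(3z+1-x^2)}{y^2},
\]
so $B\ge A$. By \eqref{K1} and \eqref{zav},
\[
\langle-\dot K/a\rangle=4(\beta-1)A+4\beta B\ge\tfrac43(2\beta-1)(2A+B)\ge\frac{4(2\beta-1)\ell(1-\ell^2)}{1+3\ell}.
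\]
Substituting $W=8.2+3\ell$ in \eqref{W}, we obtain $\langle g\rangle\le-2\Pi(\ell)/(1+3\ell)$, where
\[
\Pi(\ell)=4(1+\beta)\ell(3+\ell)+3(2\beta-1)(1-\ell^2)-(8.2+3\ell)(1+3\ell).
\]
This polynomial is concave, with $\Pi(0)=6\beta-11.2>0$ and $\Pi(1)=4(4\beta-7.2)>0$. The claim follows.

Hence, for a fixed large $T$, the function $g_T=T^{-1}\int_0^Tg\circ\varphi_t\,dt$ is negative on $\mathcal O_c\cap\{V=8.2\}$. Take the usual averaging correction
\[
u=\frac1T\int_0^T(T-t)\,g\circ\varphi_t\,dt .
\]
Its derivative along $\varphi_t$ is $g_T-g$. So the derivative of $V+au$ along \eqref{rf} is $ag_T+O(a^2)$, which is negative on $N_-$.

For small $a$, the set $N$ lies in the interior of $\mathcal O_c$. On $L=-\eta$ we have $\dot L<0$ by \eqref{Lest}. On $N_+$ we have $z<2$, so $\dot W>0$. There also $K<0$ and $W>W_*$, so $N_+\subset\mathcal G$. The faces are disjoint because $W<12$ on $N_-$. At $X_3^*$ we have $L=-1+o(1)$ and $V\ge8.6-o(1)$, so $X_3^*$ is interior.

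Suppose that a trajectory stays in $N$. Since $z\ge c$ and $L+1=D+O(a)$, inequality \eqref{Lest} gives $D=O(a)$ for large $t$. Then $\dot w=a(2w+O(\sqrt a))$, and the boundedness of $w$ forces $w=O(\sqrt a)$. So the trajectory eventually stays in $U$, and Lemma \ref{l1} applies.
\end{proof}

\begin{proposition}\label{p1}
For every $a_0>0$ there are an irrational $\rho_0\in(0.96,0.99)$ and an analytic arc $a=\alpha(\rho)\in(0,a_0)$, defined near $\rho_0$, along which $\Gamma^-$ is homoclinic to $X_3^*$. For all parameters close to $(\alpha(\rho_0),\rho_0)$ on one side of this arc, $\Gamma^-$ enters $\mathcal G$.
\end{proposition}

\begin{proof}
Fix $\rho$. By Lemma \ref{l3}, there is an interval $I\subset(0,a_0)$ on which $Y(a)\in N$, with $Y(a)\in N_-$ at one end and $Y(a)\in N_+$ at the other. Let $I_\pm$ be the sets of $a\in I$ for which the trajectory of $Y(a)$ first leaves $N$ through $N_\pm$. By Lemma \ref{l4}, these sets are nonempty, disjoint and relatively open. Let $a(\rho)$ be a boundary point of $I_+$ in $I$. It belongs to neither set, so the trajectory stays in $N$ and tends to $X_3^*$. This is a homoclinic loop.

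Locally in the parameters, choose an analytic parametrization $\Gamma^-(t)$ and an analytic defining function of the local stable manifold of $X_3^*$, positive on the side of $\Gamma^+$. The value of this function at $\Gamma^-(k)$, for a large integer $k$, is an analytic splitting function $\mu(a,\rho)$ which vanishes at the loop. Countably many such functions serve for all loops.

For nearby parameters there are three cases.
\begin{itemize}
\item If $\mu=0$, the loop persists.
\item If $\mu>0$, the separatrix passes near $X_3^*$, follows $\Gamma^+$ and enters $\mathcal G$.
\item If $\mu<0$, it passes near $X_3^*$ and follows the initial part of $\Gamma^-$ down to $W<8$, keeping $W<27$. So it leaves $N$ through $N_-$.
\end{itemize}
Since $a(\rho)$ is a limit of points of $I_+$, the function $\mu(\cdot,\rho)$ takes positive values arbitrarily near $a(\rho)$. In particular, it vanishes there to a finite order $j$.

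Uncountably many of the points $(a(\rho),\rho)$ share the same $\mu$ and $j$. Choose among them a condensation point with $\rho=\rho_0$ irrational. Near this point, the equation $\partial_a^{j-1}\mu=0$ defines an analytic arc $a=\alpha(\rho)$, which contains all the nearby points of this uncountable set. The functions $\partial_a^i\mu(\alpha(\rho),\rho)$ with $i<j$ have zeros accumulating at $\rho_0$, so they vanish identically. Thus
\[
\mu=(a-\alpha(\rho))^j\,\tilde\mu,\qquad \tilde\mu\ne0 .
\]
As $\mu$ takes positive values nearby, it is positive on a whole side of the arc.
\end{proof}

\subsection{The hidden chaotic attractor}

We use the following result of Mora and Viana \cite[Theorem A and Section 2]{MV}, in the form recalled in \cite{Ca}.

\medskip
\noindent\emph{There is an integer $k_0$ with the following property. Let a smooth one-parameter family of surface diffeomorphisms have, at some parameter value, a quadratic homoclinic tangency of a saddle, which unfolds generically. Suppose that the multipliers satisfy $0<m_s<1<m_u$, $m_sm_u<1$, and $m_s^im_u^j\neq1$ for $i,j\ge1$, $i+j\le k_0$. Then every neighborhood of this parameter value contains a set of positive measure for which the map has a H\'enon-like strange attractor near the orbit of tangency.}
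\medskip

The tangency is obtained by varying the saddle index along the arc of loops. This mechanism is known \cite{OS,Ho}. The precise form needed here is proved in the Appendix.

\begin{lemma}\label{l5}
Along the arc of Proposition \ref{p1} there are intervals of $\rho$, shrinking to $\rho_0$, on which the second iterate of a return map near the loop, after a change of coordinates and parameter, converges in $C^3$ to
\begin{equation}\label{quad}
(P,Q)\mapsto(M-P^2,\,0),\qquad |P|\le3,\quad |Q|\le1,\quad 1\le M\le3 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $a=\alpha(\rho)+\delta$. Fix one of the intervals of Lemma \ref{l5}, far along the sequence. The rescaled map is defined on a compact set with bounded return time. So it remains $C^3$-close to \eqref{quad} for all sufficiently small $\delta$.

The map \eqref{quad} has a saddle at $P_*(M)=-(1+\sqrt{1+4M})/2$, $Q=0$, whose multipliers at $M=2$ are $4$ and $0$. Its local stable manifold is the line $P=P_*$. Its unstable manifold passes through $(0,0)$ along $Q=0$. After two more iterates, the signed distance from this piece of the unstable manifold to the stable one is
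\[
\Delta(P,M)=M-(M-P^2)^2-P_*(M).
\]
At $(P,M)=(0,2)$ we have $\Delta=\Delta_P=0$, $\Delta_{PP}=8$ and $\Delta_M=-8/3$. By the continuous dependence of local invariant manifolds and the implicit function theorem, every $C^3$-close family has a quadratic homoclinic tangency which unfolds generically; see \cite[Chapter 6]{PT}.

This property does not depend on the cross-section. So we may take an analytic section, with $\rho$ as the parameter. One multiplier is near $4$ and the other is as small as we wish. After squaring the map if necessary, the conditions on $m_s$ and $m_u$ therefore hold. By the theorem of Mora and Viana, for each small $\delta$ there is a set of $\rho$ of positive measure for which (iii) holds. The attractor contains no equilibrium because the return time is bounded.

Now take $\delta\neq0$ on the side given by Proposition \ref{p1}. Then both separatrices of $X_3^*$ enter $\mathcal G$, which is open in $\{z>0\}$. A trajectory which starts close enough to $X_3^*$, off its stable manifold, follows one of them into $\mathcal G$. By symmetry the same holds at $X_4^*$, and Theorem \ref{t1} covers $X_0^*$. This proves (ii). Property (i) was shown in Section 2.

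The resulting set of $(\delta,\rho)$ has a slice of positive measure for every $\delta$ in an interval. By Fubini's theorem it is not a null set. The same is true in the coordinates $(a,b)$.

By (i) and (ii), every trajectory which starts near one of the five equilibria either tends to that equilibrium or is unbounded. So the basin of the strange attractor misses a neighborhood of each equilibrium. Its volume is infinite by Theorem \ref{t1}.
\end{proof}

\begin{remark}
The attractors of Theorem \ref{t2} are the small H\'enon-like attractors created near a tangency, and the corresponding parameters are not given explicitly. We do not identify them with the attractor $H$ of \cite{DBK}. For $a=0.1$, $b=0.2876$, the chaotic nature of $H$ and the separation of its basin from $X_{3,4}^*$ remain numerical observations.
\end{remark}

\section*{Conclusion}

We have proved that the RF system has chaotic attractors whose basins miss neighborhoods of all five equilibria, for a set of parameters of positive outer measure. Each of these attractors coexists with two stable equilibria and with escaping trajectories. For all $0<a<b$, the basin of any attractor not containing the origin misses a neighborhood of the whole $z$-axis and has infinite volume. A complete proof at the particular values $a=0.1$, $b=0.2876$ remains open.

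\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{l5}]
Since $\rho_0$ is irrational, the eigenvalues of $X_3^*$ have no resonances at $\rho_0$. By Sternberg's theorem with parameters \cite{Ta}, there are local coordinates $(\xi,\zeta)\in\mathbb R\times\mathbb C$, of any prescribed finite smoothness in the point and in $\rho$, in which the flow becomes, after a rescaling of time,
\[
\dot\xi=\xi,\qquad \dot\zeta=(-\rho+i\omega)\zeta .
\]
Normalize them so that the loop leaves through $(1,0)$ and returns through $(0,1)$. Take the section $\zeta=1+v$, with $v$ real and small. Its point $(\xi,v)$ with $\xi>0$ reaches $\xi=1$ at $\zeta=(1+v)\xi^{\rho-i\omega}$. The map from $\xi=1$ back to the section is a local diffeomorphism. Hence the return map is
\[
F(\xi,v)=\big((1+v)J(\xi)+O(\xi^{2\rho}),\ O(\xi^\rho)\big),\qquad J(\xi)=A\xi^\rho\cos(\omega\log\xi-\gamma),
\]
where $A>0$ and $\gamma$ are smooth functions of $\rho$. For $|\log\xi|=O(n)$, the error bounds are preserved by $\xi\partial_\xi$, $\partial_v$ and $n^{-1}\partial_\rho$, up to the fourth order.

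The function $J$ has positive local maxima at points $\xi_n=\xi_0e^{-2\pi n/\omega}$, and zeros with positive slope at points $\hat\xi_m=\hat\xi_0e^{-2\pi m/\omega}$. For large $n$, let $m$ be the integer part of $n\rho_0$. Introduce the parameter
\[
\tau=\log\frac{J(\xi_n)}{\hat\xi_m}=\frac{2\pi(m-n\rho)}\omega+\log\frac{J(\xi_0)}{\hat\xi_0}.
\]
The range $|\tau|\le1$ corresponds to an interval on which $\rho-\rho_0=O(1/n)$, and the derivatives of $\rho$ with respect to $\tau$ are $O(1/n)$. Below, the error bounds hold together with derivatives in $(p,v,\tau)$.

Put $\xi=\xi_n(1+p)$. The first image is $(\hat\xi_me^{q},\,O(\xi_n^\rho))$, where
\[
q=\tau+\log(1+v)-Gp^2+O(p^3)+O(\xi_n^\rho),\qquad G=(\rho^2+\omega^2)/2 .
\]
Moreover, $J(\hat\xi_me^q)=A\hat\xi_m^\rho e^{\rho q}\sin\omega q$. Define the constants $\varepsilon=\hat\xi_m^\rho$ and $\Lambda=A\omega\varepsilon/\xi_n$ by evaluating at $\tau=0$. Then $\varepsilon$ is of order $\xi_n^{\rho^2}$ and $\Lambda$ is of order $\xi_n^{\rho^2-1}$. Since $3/4<\rho^2<1$,
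\[
\Lambda\to\infty,\qquad \varepsilon\Lambda^3\to0,\qquad \xi_n^\rho=O(\varepsilon).
\]
The second image $(\xi_n(1+\bar p),\bar v)$ satisfies
\[
1+\bar p=\Lambda\big[f(\tau,q)+O(\varepsilon)\big],\qquad \bar v=O(\varepsilon).
\]
Here $f(\tau,0)=0$, $f_q(0,0)=1$, and the derivatives of $f$ are bounded uniformly in $n$.

Let $\tau_0=O(1/\Lambda)$ solve $\Lambda f(\tau_0,\tau_0)=1$, let $G_0$ be the value of $G$ at $\rho_0$, and set
\[
p=\frac{P}{G_0\Lambda},\qquad v=\frac Q{\Lambda^3},\qquad \tau=\tau_0+\frac M{G_0\Lambda^2}.
\]
Then $G_0\Lambda^2(q-\tau_0)\to M-P^2$ in $C^3$ on compact sets. At $(\tau_0,\tau_0)$ we have $f_q\to1$ and $f_\tau\to0$. Therefore
\[
\bar P=G_0\Lambda^2\big[f(\tau,q)-f(\tau_0,\tau_0)+O(\varepsilon)\big]\to M-P^2,\qquad \bar Q=O(\varepsilon\Lambda^3)\to0,
\]
both in $C^3$.
\end{proof}

\end{document}
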